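\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}

\centerline{\LARGE\bf On the classification of convex lattice polytopes:}

\medskip
\centerline{\LARGE\bf the dependence on the dimension}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Let $\kappa^*(d,w)$ be the number of non-equivalent $d$-dimensional centrally symmetric convex lattice polytopes with $w$ lattice points. By results of Liu and Zong and of Zong, $\log\kappa^*(d,w)$ has order $w^{(d-1)/(d+1)}$ when $d$ is fixed. In this paper both parameters vary. We prove the lower bound $c\,d\,w^{(d-1)/(d+1)}\log(2+d/\log w)$, with an absolute constant $c>0$, in all non-trivial cases. It is optimal up to an absolute constant both when $w\le e^d$ and when $w$ is large in terms of $d$, and up to a polynomial in $d$ in between. We also show that the asymptotic constant in Arnold's problem has order exactly $d$.

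\bigskip\noindent
2020 Mathematics Subject Classification. 52B20, 52C07, 11H06

\section*{1. Introduction}

Let $P$ be a convex lattice polytope in $\mathbb{E}^d$, with volume $\vol(P)$ and with $|P|$ points of $\mathbb{Z}^d$. Two such polytopes are {\it equivalent} if an affine map preserving $\mathbb{Z}^d$ takes one onto the other. We call $P$ {\it symmetric} if it is centrally symmetric about a lattice point, which we take to be the origin. Among the classes of $d$-dimensional convex lattice polytopes, let $N(d,V)$ count those with $\vol(P)\le V$, let $\kappa^*(d,w)$ count the symmetric ones with $|P|=w$, and let $\kappa'(d,w)$ count those with $|P|=w$ which have an interior lattice point. Note that $\kappa^*(d,w)=0$ unless $w$ is odd and $w\ge 2d+1$, and that $\kappa^*(2,5)=1$.

In this paper $f\ll g$ means that $f\le Cg$ with an {\it absolute} constant $C$, and $f\asymp g$ means $f\ll g\ll f$. A subscript $d$ allows the constants to depend on $d$. We write
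$$\alpha=\frac{d-1}{d+1}.$$

The study of these numbers began in 1980 with Arnold \cite{arnold}. The estimate
$$\log N(d,V)\asymp_d V^\alpha\eqno(1)$$
is due to Arnold and to B\'ar\'any and Pach \cite{bp} in the plane, and to B\'ar\'any and Vershik \cite{bv} and B\'ar\'any in general. B\'ar\'any \cite{barany} and B\'ar\'any and Yuan \cite{by} obtained the lower bound with the volume prescribed exactly. Liu and Zong \cite{lz} turned to the number of lattice points. They proved the upper bounds in
$$\log\kappa^*(d,w)\asymp_d w^\alpha,\qquad \log\kappa'(d,w)\asymp_d w^\alpha\qquad(w\to\infty),\eqno(2)$$
and Zong \cite{zong} proved the lower bounds.

In all these results the dimension is fixed. They do not determine how the constants grow with $d$, or the order of $\log\kappa^*(d,w)$ when $w$ is small in terms of $d$. To treat both questions we define
$$\Psi(d,w)=d\,w^{\frac{d-1}{d+1}}\log\left(2+\frac{d}{\log w}\right).$$

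In Section 2 we bound sets of lattice points which are nearly in convex position, and in Section 3 we turn these bounds into counting results. In Sections 4 and 5 we prove the following theorems.

\head{Theorem 1.} {\it For all $d\ge2$ and all odd $w\ge\max\{2d+1,7\}$,}
$$\log\kappa^*(d,w)\gg\Psi(d,w).$$

\noindent{\bf Theorem 2.} {\it In the same range,
$$\log\kappa^*(d,w)\ll\min\left\{w^{\frac2{d+1}},\,d^{10}\right\}\cdot\Psi(d,w).\eqno(3)$$
Moreover, there is a number $w_0(d)$ such that
$$\log\kappa^*(d,w)\asymp\Psi(d,w)$$
whenever $w\le e^d$ or $w\ge w_0(d)$.}

\medskip
For example, $\log\kappa^*(d,2d+1)\asymp d^2\log d$ for $d\ge3$. At the other end of the range, all the constants in (1) and (2) have order $d$.

\head{Theorem 3.} {\it For every $d\ge2$ and all sufficiently large $w$ (odd in the case of $\kappa^*$),}
$$\log\kappa^*(d,w)\asymp\log\kappa'(d,w)\asymp\log N(d,w)\asymp d\,w^{\frac{d-1}{d+1}}.$$

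\noindent{\bf Remark 1.} We have not been able to remove the first factor in (3) for $e^d<w<w_0(d)$, so there the two bounds differ by a factor of order at most $d^{10}$. The number $w_0(d)$ comes from a compactness argument, and we do not estimate it.

\section*{2. Shallow sets of lattice points}

Let $B^n$ be the unit ball of $\mathbb{E}^n$ and $\omega_n$ its volume. Recall that $\omega_n^{1/n}\asymp n^{-1/2}$ and $\omega_{n-1}\asymp\sqrt n\,\omega_n$. We work with arbitrary lattices, and refer to \cite{gl} for the classical theorems of the geometry of numbers.

Suppose that $\Lambda$ has determinant $D$ and covering radius $\mu$. By considering Voronoi cells, a set $X$ contains at most $\vol(X+\mu B^d)/D$ lattice points. Similarly, a convex body $K$ which contains a ball of radius $2d\mu$ satisfies
$$\tfrac12\vol(K)/D\le|K\cap\Lambda|\le2\vol(K)/D.\eqno(4)$$

Let $k\ge1$. A finite set $T$ is {\it $k$-shallow} if for each $x\in T$ there is a linear functional $\ell_x$ such that the cap
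$$T_x=\{y\in T:\ \ell_x(y)\ge\ell_x(x)\}$$
has at most $k$ points. Thus the vertex set of a polytope is $1$-shallow. For $v\ne0$, let $T(v)$ be the set of those $x$ for which $x$ and $x+v$ are the only points of $T$ on their line, and $\ell_x(v)<0<\ell_{x+v}(v)$. Our basic tool is a form of Weyl differencing.

\head{Lemma 1.} {\it Let $T$ be $k$-shallow.

{\rm(i)} A linear projection along $v$ maps $T(v)$ injectively onto a $2k$-shallow set. The functional at the image of $x$ is the convex combination of $\ell_x$ and $\ell_{x+v}$ which vanishes at $v$.

{\rm(ii)} Let $U$ be a finite nonempty set such that $|T(v)|\le N$ for all nonzero $v\in U-U$. Suppose that $E\subseteq T\times U$, that $|E|\ge\frac14|T||U|$, and that the sums $x+u$ with $(x,u)\in E$ take at most $W$ values. Then}
$$|T|\ll\frac{kW}{|U|}+\sqrt{WN}.$$

\noindent{\bf Proof.} (i) Injectivity is clear. Let $\ell$ be the stated combination. If $y\in T(v)$ and $\ell(y)\ge\ell(x)$, then $y\in T_x$ or $y+v\in T_{x+v}$.

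(ii) There are at most $k|T|$ incidences $y\in T_x$. Call $(x,y)\in T^2$ exceptional if $x=y$ or $x\notin T(y-x)$. A line with $m\ge3$ points of $T$ carries at least
$$\sum_{i=1}^m\min\{i-1,m-i\}\ge\frac{m(m-1)}6$$
incidences between distinct points. A line with exactly two points gives exceptional pairs $x\neq y$ only if it carries such an incidence. Hence there are at most $6k|T|$ exceptional pairs. Counting the solutions of $x+u=y+\tilde u$ by the Cauchy--Schwarz inequality, we get
$$\frac{|T|^2|U|^2}{16W}\le6k|T||U|+|U|^2N.$$
The lemma follows.\eop

\head{Lemma 2.} {\it Let $K\subset\mathbb{E}^d$ be a bounded convex set, let $\Lambda$ be a lattice, and let $G=|K\cap\Lambda|$. Every $k$-shallow set $T\subseteq K\cap\Lambda$ satisfies
$$|T|\le A_d\,k^{1-\alpha}G^\alpha,\qquad A_d=C_1d^9,$$
where $C_1$ is a large absolute constant.}

\head{Proof.} We use induction on $d$. If $d=1$, then $|T|\le2k$. Let $d\ge2$ and $\sigma=(G/k)^{1/(d+1)}$. The assertion is $|T|\le A_dG/\sigma^2$, so we may assume that $\sigma^2>A_d$. We may also assume that $|T|>k$, so that no $\ell_x$ is zero.

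\head{Case 1.} {\it $K\cap\Lambda$ lies in at most $\sigma$ parallel lattice hyperplanes.} By induction and H\"older's inequality,
$$|T|\le A_{d-1}(k\sigma)^{2/d}G^{1-2/d}=A_{d-1}G/\sigma^2.$$

\noindent{\bf Case 2.} {\it Otherwise.} Replace $K$ by $\conv(K\cap\Lambda)$. By John's theorem we may assume that $K$ contains a ball of radius $1$ and lies in a ball of radius $d$. Every nonzero vector of the dual lattice takes more than $\sigma$ values on $K\cap\Lambda$, so its length is at least $\sigma/(4d)$. The product of the covering radius and the minimal dual length is at most $d/2$ \cite{bana}. Hence $\mu\le2d^2/\sigma$, and (4) applies to $K$ and to its orthogonal projections $\pi K$ along lattice vectors. Since $K$ has a chord of length $2$ in each direction, every orthogonal projection onto a hyperplane satisfies
$$\vol_{d-1}(\pi K)\le\tfrac d2\vol(K)\le dGD.\eqno(5)$$

Let $m=\lfloor\sigma\rfloor$. Take the largest class of $K\cap\Lambda$ modulo $m\Lambda$, subtract one of its points, and divide by $m$. We get a set $U\subset\Lambda$ of diameter at most $4d/\sigma$, with $0\in U$ and $|U|\ge G/\sigma^d=k\sigma$.

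Let $\delta=12d^3/\sigma$, so that $\sqrt d\,\delta\le1/d$. Divide $T$ into $2d$ classes, according to the position and the sign of a coefficient of $\ell_x$ of largest absolute value. Consider the class with position $i$ and positive sign; the other sign is similar. Divide the space into columns parallel to the $i$-th axis, over cubes of side $\delta$. The number of columns meeting $K$ is at most $\sigma^{d-1}$, and by (5) it is also at most $3dGD\delta^{1-d}$.

In each column take a point $x$ of the class with least $x_i$. The points $y$ of the class in this column with $y_i\ge x_i+d\delta$ belong to $T_x$, and we discard them. Altogether at most $2dk\sigma^{d-1}=2dG/\sigma^2$ points are discarded, so we may assume that the remaining set $T'$ contains half of $T$.

The set $T'$ is covered by $6d^2GD\delta^{1-d}$ boxes with sides $d\delta,\delta,\ldots,\delta$. Since $\mu+4d/\sigma\le\delta/(3d)$, adding $U+\mu B^d$ to such a box gives a set of volume at most $3d\delta^d$. Therefore $E=T'\times U$ has $W\ll d^6G/\sigma$ sums.

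For a nonzero $v\in U-U$, the orthogonal projection of $\Lambda$ along $v$ has determinant at least $D/\|v\|$. By (4) and (5) it has at most $8d^2G/\sigma$ points in $\pi K$. Lemma 1(i) and induction give
$$|T(v)|\le A_{d-1}(2k)^{2/d}(8d^2G/\sigma)^{1-2/d}\le8d^2A_{d-1}G/\sigma^3.$$
By Lemma 1(ii), $|T|\ll(d^6+d^4\sqrt{A_{d-1}})\,G/\sigma^2$. This completes the induction if $C_1$ is large.\eop

\head{Remark 2.} For $k=1$ and with a larger constant, Lemma 2 is a known consequence of Andrews' theorem \cite{andrews}; see \cite{averkov}.

\medskip
Near a paraboloid the same method gives the right constant. Let $n=d-1$. Write $x=(x',x_d)$ with $x'\in\mathbb{E}^n$, and put $\ell^\xi(u)=\langle\xi,u'\rangle-u_d$. A pair $(x,\ell)$ is {\it $\varepsilon$-parabolic} if
$$\|x'\|\le1+\varepsilon,\qquad\left|x_d-\tfrac12\|x'\|^2\right|\le\varepsilon,\qquad\ell=\ell^\xi\ \mbox{ with }\ \|\xi-x'\|\le\varepsilon.$$

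\noindent{\bf Lemma 3.} {\it There are an absolute constant $C_2$ and numbers $\varepsilon_d>0$ with the following property. Let $\Lambda$ have determinant $D$ and covering radius at most $\varepsilon_d$. If $T$ is a $k$-shallow subset of a translate of $\Lambda$, and all the pairs $(x,\ell_x)$ are $\varepsilon_d$-parabolic, then}
$$|T|\le C_2\,d\,\omega_{d-1}\,k^{1-\alpha}D^{-\alpha}.$$

\noindent{\bf Proof.} If $d=1$, then $|T|\le k$. Let $d\ge2$. We first choose $\gamma>0$ small in terms of $d$, and then $\varepsilon=\varepsilon_d$ small in terms of $d$, $\gamma$ and $\varepsilon_{d-1}$. Put $\rho=(kD)^{1/(d+1)}$. The assertion is
$$|T|\le C_2\,d\,\omega_n\rho^2/D.$$
Clearly $|T|\ll_d\varepsilon/D$, so we may assume that $\rho^2\ll_d\varepsilon$.

Let $r=\rho\,\omega_n^{-1/n}$, so that $\rho/2\le r\ll\sqrt n\rho$. The cylinder $Z=rB^n\times[-\rho,\rho]$ has volume $2\rho^d$, so some translate of it contains at least $2\rho^d/D=2k/\rho$ lattice points. Hence there is a set $U\subset\Lambda$ with
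$$0\in U,\qquad U-U\subset2Z,\qquad|U|\ge2k/\rho.$$
A suitable multiple $v_0$ of a nonzero vector of $U$ lies in $2Z\setminus Z$. Each coset of $\mathbb{Z}v_0$ contains at most two points of $U$.

\head{Step 1.} {\it The sets $T(v)$.} Let $v\in U-U$ and $x\in T(v)$. Then $v'\ne0$, because $\ell_x(v)\ne\ell_{x+v}(v)$. Put
$$\pi(y)=y-\frac{\langle y',v'\rangle}{\|v'\|^2}\,v,\qquad\tau=\frac{v_d}{\|v'\|},\qquad s=\frac{\langle x',v'\rangle}{\|v'\|}.$$
The functional of Lemma 1(i) is $\ell^\xi$, where $\|\xi-x'\|\le\varepsilon+2r$ and $\langle\xi,v'\rangle=v_d$. Thus $|s-\tau|\le\varepsilon+2r$ and $\|\pi\|\le4$. Also
$$\pi(x)_d-\tfrac12\|\pi(x)'\|^2=\left(x_d-\tfrac12\|x'\|^2\right)+\tfrac12(s-\tau)^2-\tfrac12\tau^2.$$
So, after a vertical translation by $\tau^2/2$, the induction hypothesis applies to $\pi(T(v))$ in the space $(v')^\perp\times\mathbb{R}$. The lattice $\pi(\Lambda)$ has determinant at least $D/(2r)$, and $kD/r\le2\rho^d$. Therefore
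$$|T(v)|\le C_2\,n\,\omega_{n-1}(2k)^{2/d}(2r/D)^{1-2/d}\ll C_2\,n^2\omega_n\rho^3/D.\eqno(6)$$

\noindent{\bf Step 2.} {\it Bad cubes.} Consider the cubes $Q$ of a grid of side $\gamma$ which meet $(1+\varepsilon)B^n$. If $Q$ has centre $q$, put
$$a_Q=|\ell^q(v_0)|,\qquad h_Q=\frac4{|U|}\sum_{u\in U}|\ell^q(u)|.$$
For $u\in2Z$, the mean of $|\ell^y(u)|$ over $y\in(1+1/n)B^n$ is $\ll\rho+r/\sqrt n\ll\rho$. The cubes lie in this ball, so by convexity
$$\sum_Q\gamma^n(a_Q+h_Q)\ll\omega_n\rho.\eqno(7)$$

Call $Q$ bad if $a_Q\le\sqrt\gamma\rho$, and good otherwise. If $\|v_0'\|\le\rho/4$, then the last coordinate of $v_0$ exceeds $\rho$ in absolute value, and there is no bad cube. Otherwise the bad cubes lie in a slab of width $O_d(\sqrt\gamma)$. So the points of $T$ over bad cubes lie in a convex set with $O_d(\sqrt\gamma/D)$ lattice points. By Lemma 2 and the choice of $\gamma$, there are at most $\omega_n\rho^2/D$ of them.

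\head{Step 3.} {\it Good cubes.} Fix a good cube $Q$ and write $a=a_Q$, $h=h_Q$. We may suppose that $\ell^q(v_0)=a$. Let $E_Q$ consist of the pairs $(x,u)\in T\times U$ with $x'\in Q$ and $|\ell^q(u)|\le h$. At least three quarters of the points of $U$ satisfy the last condition. For $x\in T$ with $x'\in Q$, and for $u\in2Z$,
$$|\ell_x(u)-\ell^q(u)|\le2r(\varepsilon+\gamma\sqrt n)\le a/4.\eqno(8)$$

The sums of $E_Q$, together with their Voronoi cells, lie in the prism
$$\Pi=\left\{y:\ y'\in Q^+,\ \left|\ell^q(y)-\tfrac12\|q\|^2\right|\le n\gamma^2\right\},$$
where $Q^+$ is $Q$ enlarged by the factor $1+1/(2n)$. For a positive integer $J$,
$$\vol(\Pi+[0,J]v_0)\le\vol(\Pi)+J\left(2\gamma^na+O_d(\gamma^{n+1}\rho)\right)\le\vol(\Pi)+3J\gamma^na.$$
Each coset of $\mathbb{Z}v_0$ which contains a sum contributes $J$ Voronoi cells to this set. Letting $J\to\infty$, we see that there are at most $3\gamma^na/D$ such cosets.

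In each of them let $x+u$ be the first sum in the direction of $v_0$. Suppose that $(y,\tilde u)\in E_Q$ and $y+\tilde u=x+u+jv_0$ with $j\ge1+3h/a$. By (8),
$$\ell_x(y-x)\ge\tfrac34ja-2h-\tfrac12a>0,$$
so $y\in T_x$. There are at most $2k$ such pairs $(y,\tilde u)$, and we discard them. At most $2+3h/a$ sums remain in the coset.

\head{Step 4.} Let $E$ be the set of all remaining pairs, over all good cubes. By (7) it has $W\ll\omega_n\rho/D$ sums, and the number of discarded pairs is
$$\ll k\omega_n\rho/D\le|U|\,\omega_n\rho^2/D.$$
Thus either $|T|\ll\omega_n\rho^2/D$, or $|E|\ge\frac14|T||U|$. In the second case Lemma 1(ii) and (6) give
$$|T|\ll\left(1+n\sqrt{C_2}\right)\omega_n\rho^2/D.$$
The implied constants depend neither on $d$ nor on $C_2$, so the lemma holds for large $C_2$.\eop

\section*{3. Counting sets in convex position}

Let $d\ge2$, and let $K_0$ be a compact convex set, possibly empty. We call a finite set $T$ {\it independent} if no $x\in T$ lies in $\conv(K_0\cup(T\setminus\{x\}))$. We say that $T$ is $k$-shallow {\it over $K_0$} if the functionals $\ell_x$ can be chosen nonzero and with $\ell_x\le\ell_x(x)$ on $K_0$. Independent sets are $1$-shallow over $K_0$.

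Step 1 of the next proof is the hard-core container algorithm of Campos and Samotij \cite{cs}. We repeat it because we need its stopping condition.

\head{Lemma 4.} {\it Let $X\subset\mathbb{E}^d$ be finite and let $f\ge1$. Suppose that, for all $k\ge1$, every subset of $X$ which is $k$-shallow over $K_0$ has at most $fk^{1-\alpha}$ points. Then, for $1\le t\le f$, the logarithm of the number of independent subsets of $X$ with at most $t$ points is $\ll t\log(2f/t)$. In particular, the logarithm of the number of all independent subsets is $\ll f$.}

\head{Proof.} Let $0<\theta\le\frac12$, $\delta=1/(8d+8)$ and $p=\theta\delta/2$.

\head{Step 1.} For disjoint sets $F,S\subseteq X$ with $F$ independent, put
$$Z(F,S)=\sum_I\left(\frac p{1-p}\right)^{|I|},$$
the sum being over all $I\subseteq S$ such that $F\cup I$ is independent. Let $I$ be random, with probability proportional to its term.

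Given an independent $T\subseteq X'\subseteq X$, start with $F=\emptyset$ and $S=X'$. As long as some $x\in S$ has $\Pr(x\in I)<(1-\delta)p$, take the first such $x$ in a fixed order, remove it from $S$, and add it to $F$ if $x\in T$. No step increases $Z$, and a step which enlarges $F$ multiplies $Z$ by at most $1-\delta$. Since $1\le Z\le e^{2p|X'|}$, at the end we have
$$F\subseteq T\subseteq F\cup S,\qquad|F|\le\theta|X'|,\qquad\Pr(x\in I)\ge(1-\delta)p\quad(x\in S).\eqno(9)$$
The final set $S$ is determined by $X'$ and $F$.

\head{Step 2.} Let $m=\lceil Cd^2p^{-5/4}\rceil$, where $C$ is a large absolute constant. We claim that $S$ is $(d+1)m$-shallow over $K_0$.

Fix $x\in S$; by (9), $x\notin K_0$. Take a maximal family of disjoint sets $Y_j\subseteq S\setminus\{x\}$ with $|Y_j|\le d+1$ and $x\in\conv(K_0\cup Y_j)$. Suppose that it has fewer than $m$ members. By Carath\'eodory's theorem, $x$ can then be strictly separated from $K_0$ and from all the other points of $S$ outside $\bigcup Y_j$. This gives the required functional.

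Otherwise let $Y$ be the union of $m$ members. Consider the closed halfspaces which have $x$ on their boundary and miss $K_0$. Each contains at least $m$ points of $Y$, and they cut out at most $(|Y|+1)^d$ subsets of $Y$.

Given the rest of $I$, any point belongs to $I$ with probability $0$ or $p$. So we can couple $I$ with a set $R\supseteq I$ which contains the points of $S$ independently with probability $p$. By Chernoff's bound, with probability at least
$$1-(|Y|+1)^de^{-pm/8}\ge\tfrac34$$
each of our halfspaces contains at least $pm/2$ points of $R\cap Y$. By (9), the expected size of $(R\setminus I)\cap Y$ is at most $\delta p|Y|\le pm/8$, so this set has fewer than $pm/2$ points with probability at least $\frac34$.

Thus, with probability at least $\frac12$, each of our halfspaces meets $I\cap Y$, and hence $x\in\conv(K_0\cup(I\cap Y))$. It follows that $\Pr(x\in I)\le p/2$, contrary to (9). The claim is proved. Since $1-\alpha=2/(d+1)\le\frac23$, it yields
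$$|S|\le C_3f\theta^{-5/6}\eqno(10)$$
with an absolute constant $C_3$.

\head{Step 3.} Let $\theta_j=2^{-j}(t/2f)^7$, and take $J$ so large that $|X|\le C_3f\theta_{J+1}^{-5/6}$. Apply Step 1 with $\theta=\theta_J,\theta_{J-1},\ldots,\theta_0$ in turn, starting from $X'=X$. After each round replace $(X',T)$ by $(S,T\setminus F)$. By (9) and (10), the logarithm of the number of choices for $F$ in the round with $\theta=\theta_j$ is
$$\ll f\theta_j^{1/6}\log(e/\theta_j)\ll f\theta_j^{1/7}.$$
These numbers have sum $\ll t$. Finally, at most $t$ points are chosen from a set of size at most $C_3f(2f/t)^6$. The lemma follows.\eop

\head{Lemma 5.} {\it For every convex body $K\subset\mathbb{E}^d$ there are convex bodies $K_0\subset{\rm int}(K)$ and $K_1$ with $K\subset{\rm int}(K_1)$, and a number $\varepsilon>0$, with the following properties. First, $\vol(K_0)\ge\frac12\vol(K)$ and $\vol(K_1)\le2\vol(K)$. Second, if $\Lambda$ has determinant $D$ and covering radius at most $\varepsilon$, then the logarithm of the number of $\Lambda$-polytopes $P$ with $K_0\subset{\rm int}(P)$ and $P\subseteq K_1$ is}
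$$\ll d\left(\vol(K)/D\right)^\alpha.$$

\noindent{\bf Proof.} By Alexandrov's theorem, near almost every point $z\in\partial K$ the boundary is the graph over the tangent hyperplane of a convex function $\frac12\langle Ay,y\rangle+o(\|y\|^2)$. Put $\mathcal K(z)=\det A$. The affine isoperimetric inequality \cite[Section 10.5]{schneider} states that
$$\int_{\partial K}\mathcal K^{\frac1{d+1}}\le d\,\omega_d^{\frac2{d+1}}\vol(K)^\alpha\ll\vol(K)^\alpha.\eqno(11)$$

\noindent{\bf Step 1.} Suppose that $\mathcal K(z)>0$, and apply the map $\varphi(y,y_d)=(A^{1/2}y/t,\,y_d/t^2)$. As $t\to0$, the image of the graph converges locally uniformly to the paraboloid $x_d=\frac12\|x'\|^2$. By convexity, the supporting hyperplanes converge as well. Let $\Gamma$ be the piece of the graph whose image lies over $B^n$. For small $t$, every point of $\Gamma$ together with every supporting functional there is mapped to an $(\varepsilon_d/2)$-parabolic pair, after a positive scaling of the functional.

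We have $|\det\varphi|=\mathcal K(z)^{1/2}t^{-d-1}$, and the area of $\Gamma$ is asymptotic to $\omega_nt^n\mathcal K(z)^{-1/2}$. If $z$ is a Lebesgue point of $\mathcal K^{1/(d+1)}$ and $t$ is small, it follows that
$$\omega_n|\det\varphi|^{-\alpha}\le2\int_\Gamma\mathcal K^{\frac1{d+1}}.\eqno(12)$$
By Vitali's covering theorem, countably many disjoint pieces $\Gamma_i$ of this kind, with maps $\varphi_i$, cover almost all points where $\mathcal K>0$. Let $R$ be the complement in $\partial K$ of their relative interiors. Apart from a null set $R_1$, it consists of points where $\mathcal K=0$.

\head{Step 2.} Let $\psi(Y)$ be the infimum of $\sum\vol(L_j)^\alpha$ over all countable coverings of $Y$ by bounded open convex sets $L_j$. We claim that $\psi(R)=0$.

As in Dudley \cite{dudley}, we use the nearest point map $p$ from $\Sigma=\partial(K+B^d)$ onto $\partial K$. Both $p$ and $u(y)=y-p(y)$ are $1$-Lipschitz. If $y,\tilde y\in\Sigma$ and $\|y-\tilde y\|\le t$, then
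$$0\le\langle u(y),p(y)-p(\tilde y)\rangle\le\langle u(y)-u(\tilde y),p(y)-p(\tilde y)\rangle\le t^2.$$
So the image $Y_t$ of the $t$-neighbourhood of $y$ lies in a cylinder of radius $t$ and height $t^2$, and $\psi(Y_t)\ll_dt^n$. In particular, $\psi$ vanishes on the images of null sets. By Vitali's theorem it now suffices to show that $\psi(Y_t)=o(t^n)$ for almost all $y\in p^{-1}(R)$.

By Rademacher's theorem and the area formula, at almost every $y\in p^{-1}(R_1)$ the map $p$ has a derivative of rank less than $n$. Then $Y_t$ has width $o(t)$ in a direction orthogonal to $u(y)$, and $\psi(Y_t)=o(t^n)$.

If $\mathcal K(p(y))=0$, then $A$ has a null vector. For a fixed $\eta>0$, cover the $t$-ball of the tangent hyperplane by $O_d(\eta^{1-n})$ boxes with side $2t$ along this vector and with other sides $\eta t$. Over each box the graph is within $O(\eta^2t^2)+o(t^2)$ of a hyperplane. For small $t$ this gives
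$$\psi(Y_t)=O\left(\eta^{1-n}(\eta^{n+1}t^{n+2})^\alpha\right)=O\left(\eta^{2/(d+1)}t^n\right),$$
with constants independent of $\eta$. The claim follows.

\head{Step 3.} By compactness, $\partial K$ is covered by finitely many $\Gamma_i$ and finitely many bounded open convex sets $L_j$ with $\sum\vol(L_j)^\alpha\le\vol(K)^\alpha/A_d$.

Choose a small open neighbourhood $O_i$ of each $\Gamma_i$, and then $K_0$ and $K_1$ close to $K$. We can arrange that the sets $O_i$ and $L_j$ cover $K_1\setminus K_0$. By Step 1 and compactness, we can also arrange the following: if $x\in O_i$, $\ell\ne0$ and $\ell\le\ell(x)$ on $K_0$, then $\varphi_i$ maps $(x,\ell)$ to an $\varepsilon_d$-parabolic pair, after a positive scaling of $\ell$.

The vertices of $P$ form an independent subset of $K_1\setminus K_0$. Let $\varepsilon$ be small. By Lemmas 3 and 2, we may apply Lemma 4 to $O_i\cap\Lambda$ and to $L_j\cap\Lambda$, with
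$$f=C_2\,d\,\omega_n(|\det\varphi_i|D)^{-\alpha}\qquad\mbox{and}\qquad f=A_d(2\vol(L_j)/D)^\alpha$$
respectively. Summing and using (11) and (12), we obtain the lemma.\eop

\section*{4. Proof of Theorem 1}

We use van der Corput's theorem in the form
$$|K\cap\Lambda|\ge2^{-d}\vol(K)/D,\eqno(13)$$
valid for every convex body $K=-K$.

Let $P$ be a symmetric lattice polytope of dimension $d'\le d$. Complete a basis of the lattice in its span to a basis of the whole lattice, and add the $d-d'$ new vectors and their negatives to $P$. The convex hull is $d$-dimensional and has $|P|+2(d-d')$ lattice points. We call it a {\it completion} of $P$. The deletion of vertices in the next proof follows \cite[Lemma 4]{zong}.

\head{Lemma 6.} {\it Let $w$ be odd. If there are $N$ pairwise non-equivalent symmetric lattice polytopes $P\subset\mathbb{E}^d$ with $|P|+2(d-\dim P)\le w$, then $\kappa^*(d,w)\ge2^{-w}N$.}

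\head{Proof.} Enclose a completion of $P$ in a large symmetric lattice polytope. Repeatedly delete a pair of opposite vertices outside the completion, and take the convex hull of the remaining lattice points. Each step removes exactly two lattice points, so we meet a polytope with exactly $w$ of them. It contains $P$, and it has at most $2^w$ lattice subpolytopes.\eop

\head{Proof of Theorem 1.} In any fixed dimension the theorem follows from (2), provided that $\kappa^*(d,w)\ge2$ throughout the stated range. To check this, let $O=\conv\{\pm e_1,\ldots,\pm e_d\}$. If $w=2d+1$ and $d\ge3$, take $O$ in the two lattices $\mathbb{Z}^d$ and $\mathbb{Z}^d+\mathbb{Z}(\frac12,\ldots,\frac12)$. If $w=2d+2m-1$ with $m\ge2$, take the convex hulls of $O$ with $\pm me_1$, and with $\pm(m-1)e_1$ and $\pm(e_1+e_2)$.

So we may assume that $d$ exceeds a large absolute constant. Let $c_0$ be a small absolute constant.

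\head{Case 1.} $w\le20d$. Choose a prime $q$ between $d^{d/2}$ and $2d^{d/2}$. Choose $a$ uniformly in $\{0,\ldots,q-1\}^d$, and put $\Lambda_a=\mathbb{Z}^d+\mathbb{Z}a/q$. The cross-polytope $O$ contains at most $(2q+d)^d/d!$ points of $q^{-1}\mathbb{Z}^d$. Each non-integral one belongs to $\Lambda_a$ with probability at most $q^{1-d}$. Hence the expected number of non-integral points in $O\cap\Lambda_a$ is at most $2^{d+1}q/d!<\frac12$.

Thus $O$ has exactly $2d+1$ points in at least $q^{d-1}/2$ different lattices. Two of these give equivalent polytopes only if one of the $2^dd!$ symmetries of $O$ maps one lattice to the other. By Lemma 6,
$$\log\kappa^*(d,w)\gg d^2\log d\gg\Psi(d,w).$$

\noindent{\bf Case 2.} $20d<w\le e^{c_0d}$. Put
$$m=\lfloor w/4\rfloor,\qquad d_1=\lceil d/2\rceil,\qquad d_2=\lfloor d/2\rfloor,\qquad\beta=3\sqrt{(\log w)/d}.$$
By Hoeffding's inequality there are $b_1,\ldots,b_m\in\{\pm1\}^{d_1}$ with $|\langle b_i,b_j\rangle|\le\beta d_1$ for $i\ne j$. They belong to the lattice $\Lambda_1=2\mathbb{Z}^{d_1}+\mathbb{Z}(1,\ldots,1)$, which meets $[-1,1]^{d_1}$ only in its centre and its vertices. Let
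$$H=\left\{\lambda\in\mathbb{R}^m:\ \sum|\lambda_i|\le1,\ \sum\lambda_ib_i=0\right\}.$$
Expanding $\|\sum\lambda_ib_i\|^2$, we see that $\|\lambda\|^2\le\beta$ on $H$.

By the Minkowski--Hlawka theorem there is a lattice $\Lambda_2\subset\mathbb{E}^{d_2}$ of determinant $1$ with no nonzero vector of length at most $c_1\sqrt d$, where $c_1>0$ is absolute. Put $\tau=c_1/(8\sqrt\beta)$, which is large because $c_0$ is small. Let $K$ be the symmetric convex body of all $(z_1,\ldots,z_m)\in(\mathbb{E}^{d_2})^m$ such that
$$\sup_{\lambda\in H}\left\|\sum\lambda_iz_i\right\|\le c_1\sqrt d,\qquad\max_i\|z_i\|\le2\tau\sqrt d.$$

Let $g_1,\ldots,g_m$ be independent standard Gaussian vectors in $\mathbb{E}^{d_2}$. By the Chevet--Gordon inequality \cite{gordon}, the expectation of $\sup_H\|\sum\lambda_ig_i\|$ is at most the Gaussian width of $H$ plus $\sqrt{d_2}$ times its radius. So it is at most
$$\sqrt{2\log2m}+\sqrt{\beta d_2}\le2\sqrt{\beta d}.$$
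Also $\Pr(\max\|g_i\|>2\sqrt d)\le me^{-d/2}\le\frac14$. Therefore $(\tau g_i)\in K$ with probability at least $\frac12$, whence $\vol(K)\ge\frac12(\sqrt{2\pi}\,\tau)^{md_2}$. By (13), $K$ contains at least $\tau^{md_2}$ points of $\Lambda_2^m$.

Each of these points gives a different polytope $P=\conv\{\pm(b_i,z_i)\}$ in the lattice $\Lambda_1\times\Lambda_2$. A lattice point of $P$ projects to $0$ or to some $\pm b_i$. Over $\pm b_i$ the polytope has only a vertex. Over $0$ it consists of the points $\sum\lambda_iz_i$ with $\lambda\in H$, of which only the origin is a lattice point. Hence $|P|=2m+1\le w-2d$.

By a packing argument, the vertices of all these polytopes belong to one set of at most $2m\tau^{2d_2}$ points. A linear image of $P$ is determined by the images of at most $d$ vertices, so each class contains at most $(2m\tau^{2d_2})^d$ of our polytopes. Since $m\ge5d$, Lemma 6 gives
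$$\log\kappa^*(d,w)\ge\tfrac12md_2\log\tau-w\log2\gg dw\log\frac d{\log w}\gg\Psi(d,w).$$

\noindent{\bf Case 3.} $w>e^{c_0d}$. Now $\Psi(d,w)\ll dw^\alpha$. We use the lattice points near the boundary of a ball, as in \cite{bl,by}, but in a random lattice $\Lambda$ of determinant $1$.

We need the mean value formulae of Siegel and Rogers \cite{rogers}, for $d\ge3$. The number of nonzero lattice points in a Borel set $X$ has mean $\vol(X)$ and variance $\ll\vol(X)$. The number of primitive ones has mean $\vol(X)/\zeta(d)$. The mean number of linearly independent pairs of lattice points in a Borel subset of $\mathbb{E}^{2d}$ is the volume of that subset. Below, $o(\cdot)$ refers to $d\to\infty$, uniformly in $w$.

Put
$$h=\tfrac1{100}w^{-\frac2{d+1}},\qquad s=dh,\qquad t=\tfrac1{10}w\min\{1,s\}.$$
Then $t\gg w^\alpha$, so $\sqrt w=o(t)$ and $d=o(t)$. Let $B_0$ be the ball of volume $w-t$ centred at the origin, and let $B_1=e^hB_0$. The volume $M=(w-t)(e^s-1)$ of the shell $B_1\setminus B_0$ satisfies
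$$9e^{s/2}t\le M\le10e^st.$$

Let $r$ be the radius of $B_1$. For $x$ in the shell, the cap $\{y\in B_1:\langle y-x,x\rangle\ge0\}$ has height at most $hr$ and radius at most $\sqrt{2h}\,r$. So its volume is
$$\ll\sqrt d\,e^sw\,(2h)^{(d+1)/2}=\sqrt d\,e^s\,50^{-(d+1)/2}=o(2^{-d}).$$
Call a lattice point of the shell exposed if its cap contains no other lattice point. A primitive point can fail to be exposed only because of a point linearly independent of it. Hence the mean number of non-exposed lattice points in the shell is $\ll2^{-d}M=o(t)$.

By the inequalities of Markov and Chebyshev, we can fix $\Lambda$ so that $B_0$ has $w-t+o(t)$ lattice points, the shell has $(1+o(1))M$ of them, and all but $o(t)$ of the latter are exposed. Let $X$ be the set of exposed points, less at most $d$ opposite pairs, chosen so that $S=(B_1\cap\Lambda)\setminus X$ has the same span as $B_1\cap\Lambda$. Let $d'$ be the dimension of this span, and put
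$$a=\tfrac12\left(w-|S|-2(d-d')\right)=\left(\tfrac12+o(1)\right)t.$$

If $A$ is a union of $a$ opposite pairs of $X$, then the lattice points of $\conv(S\cup A)$ are exactly those of $S\cup A$. Completing all these polytopes with the same vectors, we obtain
$$\binom{|X|/2}{a}\ge\left(4e^{s/2}\right)^{t/3}\ge e^{ws/60}$$
different $d$-dimensional symmetric polytopes with exactly $w$ lattice points. Their vertices belong to one set of at most $3e^sw$ points, so each class contains at most $(3e^sw)^d$ of them. Since $ws=dw^\alpha/100$ and $\log(3e^sw)=o(w^\alpha)$, we conclude that $\log\kappa^*(d,w)\gg dw^\alpha$. The theorem is proved.\eop

\section*{5. Proofs of Theorems 2 and 3}

As in \cite{bv}, we begin by placing each polytope in a box.

\head{Lemma 7.} {\it Let $P$ be a $d$-dimensional convex lattice polytope. Put $K=P$ if $P$ is symmetric, and $K=P-P$ otherwise. Then $P$ is equivalent to a polytope in a box $\prod[-n_i,n_i]$, where the $n_i\ge1$ are powers of $2$ and $\prod n_i\le(d!)^3\vol(K)$.}

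\head{Proof.} We may assume that $0\in P$, so that $P\subseteq K$. The support function $h_K$ is the norm whose unit ball is the polar body $K^\circ$. By Minkowski's second theorem and Mahler's basis theorem, $\mathbb{Z}^d$ has a basis $\eta_1,\ldots,\eta_d$ with $\prod h_K(\eta_i)\le2^dd!/\vol(K^\circ)$. By Mahler's inequality, $\vol(K)\vol(K^\circ)\ge4^d/(d!)^2$. Use the $\langle\eta_i,\cdot\rangle$ as coordinates, and round each positive integer $h_K(\eta_i)$ up to a power of $2$.\eop

\head{Lemma 8.} {\it Fix $d\ge2$ and $\lambda\ge1$. Let $\mathcal F$ be the family of classes of $d$-dimensional convex lattice polytopes with $\vol(P)\le\lambda w$ and $\min\{|P|,\vol(P)\}\le w$. For all sufficiently large $w$,
$$\log|\mathcal F|\ll dw^\alpha.$$
As $w\to\infty$, all but $\exp(o(w^\alpha))$ of these classes satisfy $\vol(P)\le8|P|$.}

\head{Proof.} Place $P$ in a box by Lemma 7. Since $\vol(P-P)\ll_d\vol(P)$, we have $\prod n_i\ll_d\vol(P)$, and only $O((\log w)^d)$ boxes occur. Map the box onto $[-1,1]^d$. Then $\mathbb{Z}^d$ becomes a lattice with $D=1/\prod n_i$ and with covering radius at most $\sqrt d/\min n_i$, and $P$ becomes a convex body of volume $\gg_d1$.

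The convex bodies in $[-1,1]^d$ with such a lower bound on the volume form a compact family. Cover it by finitely many of the neighbourhoods given by Lemma 5. There is a number $L=L(d)$ such that Lemma 5 applies to all of them, and (4) applies to all their inner bodies $K_0$, whenever $\min n_i\ge L$. In this case, if the image of $P$ lies in the neighbourhood of $K$, then
$$\tfrac12\vol(P)\le\vol(K)/D\le4\min\{|P|,\vol(P)\}\le4w.$$
So $\vol(P)\le8|P|$, and Lemma 5 gives the required bound for these classes.

If $\min n_i<L$, then the lattice points of the box lie in $O_d(1)$ hyperplanes, each containing $O(w)$ of them. By Lemma 2 in dimension $d-1$, the polytope has $O(w^{1-2/d})$ vertices. So the number of these classes is at most $\exp(O(w^{1-2/d}\log w))=\exp(o(w^\alpha))$.\eop

\head{Proof of Theorem 2.} Let $P$ be symmetric with $|P|=w$. By (13), $\vol(P)\le2^dw$. By Lemma 7 we may assume that $P$ lies in a box with at most $M=d^{6d}w$ lattice points, chosen from at most $M^2$ boxes.

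\head{Step 1.} By Lemma 2, $P$ has at most $t=A_dw^\alpha$ vertices. Apply Lemma 4 to the lattice points of the box, with $K_0=\emptyset$ and $f=A_dM^\alpha$. We get
$$\log\kappa^*(d,w)\ll\log M+t\,d\log d\ll d^{11}w^\alpha\ll d^{10}\,\Psi(d,w).$$

\noindent{\bf Step 2.} Put $L=\log(2+d/\log w)$. We show that
$$\log\kappa^*(d,w)\ll dwL=w^{\frac2{d+1}}\Psi(d,w).\eqno(14)$$
If $w\le d^2$, then $\log M\ll d\log d\ll dL$, and (14) follows from $\kappa^*(d,w)\le M^{w+2}$.

For $w>d^2$ we use tensor powers, following Barvinok \cite{barvinok}. For $1\le j\le d$ let $m_j=\binom{d+j-1}j$, so that $m_j\le(2ed/j)^j$. Take the largest such $j$ with $m_j\le\sqrt w$. Either $j=d$, or $\log w<2\log m_{j+1}\ll\sqrt{dj}$. In both cases $\tau=2ed/j$ satisfies $\log\tau\ll L$.

The tensors $x^{\otimes j}$ with $x\in P\cap\mathbb{Z}^d$ span a space of dimension at most $m_j$. Choose among them a basis $\{y^{\otimes j}:y\in F\}$ of maximal absolute determinant. By Cramer's rule, each $x^{\otimes j}$ is a combination of this basis with coefficients in $[-1,1]$. Hence $|\ell(x)|^j\le m_j\max_F|\ell|^j$ for every linear functional $\ell$. Therefore $Q=\conv(\pm F)$ satisfies
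$$Q\subseteq P\subseteq\tau Q.$$

Let $q=\lceil2\tau\rceil$. Two lattice points of $\tau Q$ which are congruent modulo $q$ differ by $q$ times a lattice point of $Q$. So $\tau Q$ has at most $q^dw$ lattice points. Choosing the box, then $F$, and then the $w$ lattice points of $P$, we get
$$\kappa^*(d,w)\le M^2(M+1)^{\sqrt w}(eq^d)^w.$$
This proves (14), and hence (3).

\head{Step 3.} If $w\le e^d$, then $w^{2/(d+1)}\le e^2$, so (3) matches Theorem 1. For large $w$, Lemma 8 with $\lambda=2^d$ gives $\log\kappa^*(d,w)\ll dw^\alpha\ll\Psi(d,w)$. The theorem is proved.\eop

\head{Proof of Theorem 3.} For large $w$ we have $\Psi(d,w)\asymp dw^\alpha$, which settles the case of $\kappa^*$. A lattice polytope with an interior lattice point satisfies $\vol(P)\ll_d|P|$; see \cite{pikhurko}. So both of the remaining upper bounds follow from Lemma 8.

By the last assertion of Lemma 8, for odd $w$ we have
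$$N(d,8w)\ge\kappa^*(d,w)-\exp(o(w^\alpha)).$$
Since $N(d,V)$ is monotone in $V$, this gives the lower bound for $N$.

If $w$ is odd, then $\kappa'(d,w)\ge\kappa^*(d,w)$. Let $w$ be even and large, and let $P$ be symmetric with $|P|=w+1$. Choose $d$ linearly independent lattice points of $P$ with least absolute determinant. With their negatives they span a cross-polytope which has only $2d+1$ lattice points, so $P$ has a vertex outside it. Deleting this vertex gives a polytope with $w$ lattice points and with the origin in its interior. This polytope and the position of the origin determine $P$. Hence $\kappa'(d,w)\ge\kappa^*(d,w+1)/w$, and the proof is complete.\eop

\head{Problem 1.} {\it Is $\log\kappa^*(d,w)\asymp\Psi(d,w)$ in the whole range of Theorem 1?}

\end{document}
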